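\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\stab}{stab}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
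\newcommand{\tG}{\widetilde G}

\title[Automorphisms of multi-EGS-groups]{Automorphisms and commensurators of multi-EGS-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multi-EGS-groups act on the $p$-regular rooted tree and include the multi-GGS-groups and Pervova's extended Gupta--Sidki groups. We determine the automorphism group of every multi-EGS-group, classify these groups up to isomorphism, and compute the abstract commensurator of every non-constant one.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. The Gupta--Sidki $p$-group \cite{GS83} is generated by two automorphisms of the $p$-regular rooted tree, one acting at the root and one directed along a ray. Replacing the second generator by a vector space of directed automorphisms gives the multi-GGS-groups. Allowing one such space for each of the $p$ constant rays gives the \emph{multi-EGS-groups} of Klopsch and Thillaisundaram \cite{KT18}. This class contains Pervova's examples of branch groups without the congruence subgroup property \cite{Per07}, as well as groups that are not branch \cite{FGU17,TU21}.

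Sidki \cite{Sid87} determined the automorphism group of the Gupta--Sidki $3$-group, and the other GGS-groups on the ternary tree are treated by Bartholdi and Sidki \cite{BS06}. The closest work to ours is that of Petschick \cite{Pet22}, which deals with the non-constant multi-GGS-groups for all $p$. With more than one ray, less is known. Thillaisundaram and Uria-Albizuri \cite[Theorem~1.4]{TU21} showed that the automorphisms of a branch multi-EGS-group are induced by tree automorphisms. Petschick and Thillaisundaram \cite{PT22}, extending \cite{Pet19}, classified the multi-GGS-groups up to conjugacy and gave a necessary condition for multi-EGS-groups to be conjugate.

We compute the automorphism group of every multi-EGS-group. To state the result, view $\F_p^{p-1}$ as the space of maps $e\colon\F_p\to\F_p$ with $e(0)=0$, and put $e^\lambda(x)=e(\lambda^{-1}x)$ for $\lambda\in\F_p^\times$. A multi-EGS-group $G$ is given by subspaces $\E_j\le\F_p^{p-1}$, $j\in\F_p$, not all zero; see Definition~\ref{def:G}. Put
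\[
J=\{j\in\F_p\mid \E_j\neq0\}\quad\text{and}\quad \E=\textstyle\sum_j\E_j .
\]
The multi-GGS-groups are those with $|J|=1$. We call $G$ \emph{constant} if $\E$ is spanned by $(1,\dots,1)$, \emph{symmetric} if it is not constant and $\E$ is spanned by one even function, and \emph{regular} otherwise.

Let $\Aff$ be the group of maps $\gamma\colon x\mapsto\lambda x+t$ of $\F_p$ with \emph{slope} $\lambda(\gamma)=\lambda\neq0$. Define
\begin{align*}
\Gamma&=\{\gamma\in\Aff\mid \E_{j^\gamma}=\E_j^{\lambda(\gamma)}\text{ for all }j\in\F_p\},\qquad U=\lambda(\Gamma),\\
V&=\{v\in\F_p^\times\mid \text{for some scalar $\chi(v)$, }e(vx)=\chi(v)e(x)\text{ for all }e\in\E,\ x\in\F_p\}.
\end{align*}
As $\F_p^\times$ is cyclic, $\chi$ is an endomorphism of $V$. Finally, let
\[
W=\begin{cases}
V&\text{if }|J|=1,\\
\bigcup_{n\geq1}\ker(\chi^n)&\text{if $|J|>1$ and $G$ is regular},\\
\ker\chi&\text{if $|J|>1$ and $G$ is not regular},
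\end{cases}
\]
where $\chi^n$ is the $n$th iterate of $\chi$.

\begin{theorem}\label{thm:main}
Let $G$ be a multi-EGS-group.
\begin{enumerate}
\item If $G$ is regular, then
\[
\Aut(G)\cong\bigl(G\rtimes\textstyle\bigoplus_\omega \mathrm C_p\bigr)\rtimes(U\times W).
\]
\item If $G$ is symmetric, then
\[
\Aut(G)\cong G^+\rtimes(U\times W),
\]
where $G\trianglelefteq G^+$ is a non-split extension with $G^+/G\cong\bigoplus_\omega\mathrm C_p$.
\item If $G$ is constant, then $\Gamma$ is the stabiliser of the set $J$ in $\Aff$, and
\[
\Aut(G)\cong G\rtimes(\F_p^\times\times\Gamma).
\]
\end{enumerate}
\end{theorem}

The proof exhibits every factor as an explicit group of tree automorphisms.

\begin{corollary}\label{cor:main}
Let $G$ and $\tG$ be multi-EGS-groups on the $p$-regular tree, given by $(\E_j)$ and $(\widetilde\E_j)$.
\begin{enumerate}
\item $\Out(G)$ is finite if and only if $G$ is constant.
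\item $\Aut(G)$ splits over $G$ if and only if $G$ is not symmetric.
\item $G\cong\tG$ if and only if there is $\gamma\in\Aff$ with $\widetilde\E_{j^\gamma}=\E_j^{\lambda(\gamma)}$ for all $j\in\F_p$.
\end{enumerate}
\end{corollary}

We also determine all isomorphisms between subgroups of finite index in the non-constant case. For a self-similar group $Y$, the \emph{R\"over--Nekrashevych group} $\cV(Y)$ consists of the homeomorphisms of the boundary of the tree that are locally of the form $v\xi\mapsto w\xi^y$, with vertices $v,w$ and $y\in Y$. Write $\Nor(G)$ for the normaliser of $G$ in the automorphism group of the tree. The next result is an analogue of R\"over's theorem on the first Grigorchuk group \cite{Rov02}.

\begin{theorem}\label{thm:comm}
The abstract commensurator of a non-constant multi-EGS-group $G$ is isomorphic to $\cV(\Nor(G))$, and it is finitely presented. Two non-constant multi-EGS-groups on the $p$-regular tree are abstractly commensurable only if they are isomorphic.
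\end{theorem}

For non-constant groups with $|J|=1$, Theorem~\ref{thm:main} corrects \cite[Theorem~1.1]{Pet22} in two respects. (All our references to that paper are to the version of September 2022.) First, symmetric GGS-groups are stated there to have finite outer automorphism group, whereas it is infinite. Second, the last factor is given there as the group of eigenvalues $\chi(V)$, whereas it is $V$. Example~\ref{ex:sym} displays the additional automorphisms.

From \cite{Sid87,Pet22} we take the diagonal automorphisms and the use of coordinates on the first layer stabiliser. The upper bound for $\Nor(G)$, obtained in \cite{Pet22} by induction on word length, is here derived from the connectivity of certain graphs on the layers of the tree. This argument does not use the branch property and works for any number of rays.

\section{Multi-EGS-groups and their coordinates}

\subsection{Trees and sections}
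Let $X=\F_p$, let $X^*$ be the tree of words over $X$, and let $X^\omega$ be its boundary. The sets $vX^\omega$ are called \emph{cones}, and $\overline x$ is the ray $xxx\cdots$. Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The \emph{section} of $g\in\Aut(X^*)$ at $v$ is defined by $(vw)^g=v^gw^{g|_v}$. Thus $(gh)|_v=g|_v\,h|_{v^g}$, and $(g^h)|_{v^h}=(g|_v)^{h|_v}$ if $g$ fixes $v$.

We write $\stab(v)$ for the stabiliser of $v$ and $\Stab(n)$ for the pointwise stabiliser of $X^n$, and we identify $g\in\Stab(1)$ with the tuple $(g|_x)_{x\in X}$. The automorphism $v*g$ has section $g$ at $v$ and is trivial outside $vX^*$. We put $\kappa(g)=(g,\dots,g)$ and write $\kappa_n$ for the $n$th iterate of $\kappa$. A group is \emph{self-similar} if it contains all sections of its elements, and \emph{spherically transitive} if it is transitive on each $X^n$.

\subsection{Multi-EGS-groups}
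Let $a$ add $1$ to the first letter of a word, and let $A=\langle a\rangle$. For $j\in X$ and $e\in\F_p^{p-1}$ define $b_{j,e}\in\Stab(1)$ by
\[
b_{j,e}|_j=b_{j,e},\qquad b_{j,e}|_{j+x}=a^{e(x)}\quad(x\neq0).
\]

\begin{definition}\label{def:G}
The \emph{multi-EGS-group} given by $(\E_j)_{j\in X}$ is the group $G$ generated by $S=A\cup\bigcup_{j\in J}B_j$, where $B_j=\{b_{j,e}\mid e\in\E_j\}\cong\E_j$.
\end{definition}

Throughout, $G$ and $\tG$ are multi-EGS-groups, and a tilde marks the objects belonging to $\tG$. Put $H=\Stab_G(1)$, so that $G=H\rtimes A$. For $s=b_{j,e}$ and $y\in X$, the conjugate $s^{(y)}=s^{a^{y-j}}$ has section $s$ at $y$ and section $a^{e(x-y)}$ at $x\ne y$. These conjugates generate $H$. Hence $H|_x=G$ for all $x\in X$. It follows that $G$ is self-similar and spherically transitive, and that $\stab_G(v)|_v=G$ for all $v$.

Let $F$ be the free product of $A$ and the $B_j$. It acts on $X^*$ through $G$, and the rule $(gh)|_v=g|_v\,h|_{v^g}$ defines sections $w|_v\in F$ of each $w\in F$. The following contraction property is standard, cf.\ \cite{KT18,PT22}.

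\begin{lemma}\label{lem:contract}
For $w\in F$ and all sufficiently long $v$, the section $w|_v$ lies in one of the free factors. In particular, all deep sections of an element of $G$ lie in $S$, and if $w$ is trivial in $G$, then its deep sections are trivial in $F$.
\end{lemma}

\begin{proof}
Let the length of $w$ be its number of syllables from the $B_j$. Taking sections does not increase it. Suppose that $w$ contains $sa^is'$ with non-trivial $s\in B_j$ and $s'\in B_k$, and that both $s$ and $s'$ survive in $w|_{xy}$. Then they are adjacent in $w|_x$, and surviving once more forces $j=k$, so they merge. Hence any length greater than one drops within two layers. A word of length at most one has its first layer sections in the free factors, and the union of these factors is closed under taking sections.
\end{proof}

Define $\eps\colon G\to\F_p$ by $x^g=x+\eps(g)$ for $x\in X$. The projection $\beta_j\colon F\to B_j\cong\E_j$ satisfies
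\begin{equation}\label{eq:beta}
\beta_j(g)=\sum_{x\in X}\beta_j(g|_x),
\end{equation}
so it factors through $G$ by Lemma~\ref{lem:contract}. The common kernel of $\eps$ and the $\beta_j$ is $G'$. Put $\beta=\sum_j\beta_j\colon G\to\E$.

\begin{lemma}\label{lem:const}
Let $Y$ be a proper normal subgroup of $G$ and $d\in X\smallsetminus\{0\}$. Suppose that $h|_0\in Y\Leftrightarrow h|_d\in Y$ for all $h\in H$. Then $G$ is constant, and $b_{j,e}\equiv a^{e(1)}$ modulo $Y$ for all $j\in J$ and $e\in\E_j$.
\end{lemma}

\begin{proof}
Conjugating by $A$, we see that the surjections $H\to G/Y$, $h\mapsto h|_xY$, all have the same kernel. Hence there is $\varphi\in\Aut(G/Y)$ with $\varphi(h|_0Y)=h|_1Y$. Conjugating again gives $\varphi(h|_xY)=h|_{x+1}Y$, so $\varphi^p=1$. For $0\neq e\in\E_j$, the images of $b_{j,e},a^{e(1)},\dots,a^{e(p-1)}$ are permuted cyclically by $\varphi$. As $Y\ne G$, it follows that $a\notin Y$, and then that $e(x)\neq0$ for all $x\neq0$. Since $p\geq3$, the map $\varphi$ preserves $AY/Y$. This group has order $p$, so $\varphi$ fixes it pointwise, and the $p$ images coincide.
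\end{proof}

\subsection{Coordinates for multi-EGS-groups}
Let $R=\{g\in G\mid 0*g\in G\}$ and $Q=G/R$. Here $R$ is normal because $H|_0=G$, and $R^X\le H$. If $G$ is not regular, we fix a generator $e$ of $\E$, equal to $(1,\dots,1)$ in the constant case, and use it to identify $\E$ with $\F_p$. We then write $b_j=b_{j,e}$ for $j\in J$, let $b$ be one of the $b_j$, and put $z=[b,a]$.

The branch structure behind the next lemma is known from \cite{FZ14,KT18,TU21}. We give a direct proof of the form that we need.

\begin{lemma}\label{lem:Q}
There is a homomorphism $\E\to Q$, $e\mapsto\bar b_e$, with $\bar b_e=b_{j,e}R$ whenever $e\in\E_j$. Moreover, the following hold.
\begin{enumerate}
\item If $G$ is regular, then $Q$ is abelian.
\item If $G$ is symmetric, then $zR$ is central in $Q$, and $(z^{i_x})_{x}\in H$ whenever $\sum_xi_x\equiv0\pmod p$.
\item If $G$ is constant, then the normal closure of $a^{-1}bR$ in $Q$ is abelian.
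\end{enumerate}
\end{lemma}

\begin{proof}
If $s_1,\dots,s_m\in\bigcup_jB_j$ and $\beta(s_1\cdots s_m)=0$, then $s_1^{(0)}\cdots s_m^{(0)}=0*(s_1\cdots s_m)$. This gives the homomorphism. For the rest we may assume that $Q$ is non-abelian. We write $a$ for $aR$ and work in $\bar H=H/R^X\le Q^X$. No element of $\bar H$ has exactly one non-trivial entry.

For $e\in\E$ and $y\in X$, the group $\bar H$ contains the tuple $m_{y,e}$ with entry $\bar b_e$ at $y$ and $a^{e(x-y)}$ at $x\neq y$. For $d\ne0$, the commutator $[m_{0,e},m_{d,e'}]$ has the entries
\begin{equation}\label{eq:comm}
[\bar b_e,a^{e'(-d)}]\ \text{ at }0\qquad\text{and}\qquad[a^{e(d)},\bar b_{e'}]\ \text{ at }d,
\end{equation}
and is trivial elsewhere. Choose $e$ with $[\bar b_e,a]\neq1$. If $e'(-d)\neq0$, then the first entry is non-trivial, hence so is the second; thus $e(d)\neq0$ and $[\bar b_{e'},a]\neq1$. So every non-zero element of $\E$ can serve as $e$, and evaluation at such a $d$ is injective on $\E$. Therefore $\E=\langle e\rangle$, and we can fix $d$ with $e(d)e(-d)\neq0$.

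The normal closure $M$ of $[m_{0,e},m_{d,e}]$ in $\bar H$ is supported on $\{0,d\}$ and projects onto $Q'$ at both places. For $h\in\bar H$ and $m\in M$, the entry of $[m,h]$ at $0$ is trivial exactly when the entry at $d$ is. Hence the preimage $Y\le G$ of the centraliser of $Q'$ is either $G$ or satisfies the hypothesis of Lemma~\ref{lem:const}.

If $G$ is constant, then $Y$ contains $G'$ and $a^{-1}b$ in either case, which gives (iii). Otherwise $Y=G$, and $\bar z=[\bar b_e,a]$ is central of order $p$. The exponent vectors of the elements of $\bar H\cap\langle\bar z\rangle^X$ form a proper ideal of the local ring $\F_p[A]$, so they have sum zero. By \eqref{eq:comm}, for each $x\neq 0$ they include the vector with entries $e(-x)$ at $0$ and $-e(x)$ at $x$. Thus $e$ is even and $G$ is symmetric, which proves (i). The translates of the vector for $x=d$ span all vectors of sum zero, which proves (ii).
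\end{proof}

Every $(g_x)_x\in H$ satisfies the equations
\begin{equation}\label{eq:L}
\eps(g_x)=\sum_{y\in X}\beta(g_y)(x-y)\qquad(x\in X),
\end{equation}
because the generators $s^{(y)}$ do. For $|J|=1$ these are the forced coordinates of \cite[Lemma~2.7]{Pet22}. The same generators show that the values $\beta(g_x)$ can be prescribed arbitrarily within $H$. The non-regular groups need further invariants, which for GGS-groups go back to \cite{FZ14,FGU17}.

\emph{Symmetric groups.} Let $\cH$ be the Heisenberg group $\F_p^3$ with product
\[
(i,n,t)(i',n',t')=\bigl(i+i',\,n+n',\,t+t'+\tfrac12(ni'-in')\bigr).
\]
By \eqref{eq:beta}, the function $\nu(g)=\sum_{j,x}(x-j)\beta_j(g|_x)$ satisfies $\nu(gh)=\nu(g)+\nu(h)-\eps(g)\beta(h)$. Setting $\zeta=\nu+\frac12\eps\beta$, we get a homomorphism $(\eps,\beta,\zeta)\colon G\to\cH$ with $a\mapsto(1,0,0)$ and $b_j\mapsto(0,1,0)$. We have
\begin{equation}\label{eq:zeta}
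\zeta([g,h])=\beta(g)\eps(h)-\eps(g)\beta(h),\qquad\text{in particular }\zeta(z)=1.
\end{equation}
By Lemma~\ref{lem:Q}, the map $G\to Q$ factors through $\cH$.

Let $\cM\le\cH^X$ consist of the tuples $(i_x,n_x,t_x)_x$ with $i_x=\sum_yn_ye(x-y)$ for all $x$. Since $e$ is even, $\sum_x(n_xi_x'-i_xn_x')=0$ for any two of them. Hence $Z=\sum_xt_x$ is a homomorphism $\cM\to\F_p$. We also write $Z(g)=\sum_x\zeta(g_x)$ for $g\in G^X$.

\emph{Constant groups.} Let $\eta\in\CC$ be a primitive $p$th root of unity. For $t\in\CC^J$, let $\rho_t$ be the action of $F$ on $\CC$ in which $a$ acts as $u\mapsto\eta u$ and $b_j$ as $u\mapsto\eta(u-t_j)+t_j$. Put $t'_j=\eta^{-j}t_j$, and let the stabiliser of the first layer in $F$ act on $\CC^X$ by applying $\rho_{t'}$ to sections. Then $b_j^{(y)}$ acts as the rotation by $\eta$ about $t'_j\mathbf 1_y$, where $(\mathbf 1_y)_y$ is the standard basis. Hence $(u_x)_x\mapsto\sum_x\eta^xu_x$ intertwines this action with $\rho_t$. So if $w$ fixes the first layer and its first layer sections lie in $\bigcap_t\ker\rho_t$, then so does $w$. By Lemma~\ref{lem:contract}, every $\rho_t$ factors through $G$.

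Let $\rho=\rho_{(1,\dots,1)}$. Then $a^{-1}b$ acts as the translation by $1-\eta$, and $\rho(G)=(1-\eta)\Z[\eta]\rtimes\langle\eta\rangle$. The abelian group in Lemma~\ref{lem:Q}(iii) is a cyclic $\Z[A]$-module, and it is annihilated by $1+a+\dots+a^{p-1}$ because $b^p=1$. Thus $G\to Q$ factors through $\rho$. We let $G^X$ act on $\CC^X$ through $\rho$, and put $\Pi=\{u\in\CC^X\mid\sum_xu_x=1\}$.

\begin{proposition}\label{prop:coord}
A tuple $g\in G^X$ belongs to $H$ if and only if
\begin{enumerate}
\item it satisfies \eqref{eq:L}, for regular $G$;
\item it satisfies \eqref{eq:L} and $Z(g)=0$, for symmetric $G$;
\item it preserves $\Pi$, for constant $G$.
\end{enumerate}
In particular, $R=\ker\eps\cap\ker\beta$ if $G$ is regular, and $Q$ is non-abelian otherwise.
\end{proposition}

\begin{proof}
Each condition defines a subgroup containing all $s^{(y)}$, so it is necessary. For sufficiency in (i) and (ii), multiply $g$ by an element of $H$ so that all $\beta(g_x)$ vanish. By \eqref{eq:L}, all $\eps(g_x)$ vanish too. In case (i), Lemma~\ref{lem:Q}(i) gives $g\in R^X$. In case (ii), we have $g_x\in z^{\zeta(g_x)}R$, and Lemma~\ref{lem:Q}(ii) applies.

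In case (iii), the linear part of $g$ is diagonal and preserves the hyperplane $\sum_xu_x=0$, so it is a scalar. After multiplication by a power of $b$, the tuple $g$ acts as the translation by a vector in $(1-\eta)\Z[\eta]^X$ of sum zero. All these translations are induced by $H$, since $(b^{(y)})^{-1}b^{(x)}$ translates by $(1-\eta)(\mathbf 1_x-\mathbf 1_y)$ and conjugation by $b$ multiplies translation vectors by $\eta$. Thus $g\in H(\ker\rho)^X=H$.

Finally, $0*z$ violates the conditions in (ii) and (iii).
\end{proof}

Put $K=H\cap(G')^X$ if $G$ is not constant, and $K=\bigcap_t\ker\rho_t\le G$ if $G$ is constant.

\begin{lemma}\label{lem:K}
The group $K$ is infinite and $K^X\le K$. If $G$ is not constant, then $K$ has finite index in $G$.
\end{lemma}

\begin{proof}
If $G$ is not constant, then $K$ has finite index because $G'$ does. The maps $\eps$, $\beta_j$ and, in the symmetric case, $\zeta$ vanish on $K$. So $K\le R\cap G'$, whence $K^X\le K$.

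If $G$ is constant, then $K\le R$, and we saw above that $H\cap K^X\le K$. Thus $K^X\le K$. As $G''\le K$, it remains to show $G''\neq1$. The elements $[b^{(0)},b^{(1)}]$ and $(b^{(0)})^{-1}b^{(1)}$ of $G'$ have the sections $z$ and $b^{-1}a$ at $0$. These do not commute, since $b^{-1}a$ is transitive on $X$, while $z\in H$ has both trivial and non-trivial first layer sections.
\end{proof}

\subsection{Strategy for the proof of Theorem~\ref{thm:main}}
A sequence $\alpha=(\alpha_n)_{n\geq0}$ in $\Aff$ acts on the tree by
\[
(x_0x_1x_2\cdots)^\alpha=x_0^{\alpha_0}x_1^{\alpha_1}x_2^{\alpha_2}\cdots.
\]
Let $\cA$ be the group of these \emph{layerwise affine} automorphisms. We write $\lambda_n=\lambda(\alpha_n)$, and $\alpha^{[n]}=(\alpha_n,\alpha_{n+1},\dots)$ for the section of $\alpha$ at any vertex of $X^n$. Note that $a^\alpha=a^{\lambda_0}$.

In Section~\ref{sec:rigid} we show that $\Aut(G)=\Nor(G)$ and that every element of $\Nor(G)$ has a section in $\cA$. In Section~\ref{sec:affine} we compute $\Nor(G)\cap\cA$. In Section~\ref{sec:product} we use Proposition~\ref{prop:coord} to work back from that section to the root, one layer at a time.

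\section{From isomorphisms to layerwise affine automorphisms}\label{sec:rigid}

A group of homeomorphisms of $X^\omega$ is \emph{locally dense} if, for every open set $O$ and every $\xi\in O$, the closure of the orbit of $\xi$ under the elements supported in $O$ is a neighbourhood of $\xi$. Rubin's theorem \cite{Rub96}, see also \cite{BEM22}, states that every isomorphism between two locally dense groups is conjugation by a homeomorphism. Related rigidity theorems for groups acting on rooted trees are proved in \cite{GW03,LN02,Rov02}.

For $Y\trianglelefteq G$ and $v\in X^n$, put $Y_n=\stab_Y(v)|_v$. This is a normal subgroup of $G$ that does not depend on $v$, and $Y_{n+1}=(Y_n\cap H)|_x$ for every $x\in X$.

\begin{lemma}\label{lem:normal}
Let $1\neq Y\trianglelefteq G$. Then $Y_n$ is spherically transitive for all large $n$. If $Y$ has finite index and $G$ is not constant, then $Y_n=G$ for all large $n$.
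\end{lemma}

\begin{proof}
If $n$ is maximal with $Y\le\Stab(n)$, then $Y_n\not\le H$. If $g\in Y_n\smallsetminus H$ and $0\neq e\in\E_j$, then $h=[b_{j,e},g]\in Y_n\cap H$ satisfies
\[
\eps(h|_x)=e(x-j-\eps(g))-e(x-j).
\]
This is non-zero for some $x$, as $e(0)=0$ and $e\neq0$. Inductively, $Y_m\not\le H$ for all $m\geq n$, which gives the first claim.

For the second, let $H_{n,x}=\{h\in H\mid h|_x\in Y_{n+1}\}\geq Y_n\cap H$. Then
\[
|G:Y_{n+1}|=|H:H_{n,x}|\le|H:Y_n\cap H|\le|G:Y_n|.
\]
For large $n$ equality holds, so $H_{n,x}=Y_n\cap H$ for all $x$. By Lemma~\ref{lem:const}, $Y_{n+1}=G$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Every non-empty clopen block of imprimitivity $\Xi\subseteq X^\omega$ for $G$ is a cone.
\end{lemma}

\begin{proof}
As $\stab_G(v)|_v=G$, we may delete the longest common prefix $v$ of the rays in $\Xi$ and assume that they do not all begin with the same letter. We have to show $\Xi=X^\omega$. Replacing $\Xi$ by a translate, assume $\overline j\in\Xi$ for some $j\in J$. Then the stabiliser $L$ of $\Xi$ in $G$ contains $B_j$. The block $\Xi$ is a union of cones of one layer, and $L$ permutes these transitively, so $L$ is transitive on $X$. If $L$ is transitive on $X^n$ with $n\geq1$, then it is transitive on $X^{n+1}$, because $b_{j,e}$ cyclically permutes the children of $j^{n-1}(j+x)$ when $e(x)\neq0$. Thus $L$ is spherically transitive and $\Xi=X^\omega$.
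\end{proof}

\begin{proposition}\label{prop:rigid}
Every isomorphism between finite-index subgroups $L\le G$ and $\widetilde L\le\tG$ is conjugation by a unique homeomorphism $f$ of $X^\omega$.
\begin{enumerate}
\item If $L=G$ and $\widetilde L=\tG$, then $f\in\Aut(X^*)$. In particular, $\Aut(G)=\Nor(G)$.
\item If $G$ and $\tG$ are not constant, then for every sufficiently long $v$ there are $v'\in X^*$ and $f_v\in\Aut(X^*)$ with $G^{f_v}=\tG$ and $(v\xi)^f=v'\xi^{f_v}$ for all $\xi\in X^\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L_0$ be the normal core of $L$. For each $v$, the group $\{g\in G\mid v*g\in L_0\}$ is normal in $G$, and it is non-trivial by Lemma~\ref{lem:K}. By Lemma~\ref{lem:normal}, $L$ is locally dense, and likewise so is $\widetilde L$. Rubin's theorem provides $f$. A homeomorphism centralising $L$ is trivial, because every cone supports a non-trivial element of $L$. So $f$ is unique.

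In both cases there is $m$ with $\stab_L(v)|_v=G$ and $\stab_{\widetilde L}(v)|_v=\tG$ for $|v|\geq m$; in (ii) this follows from Lemma~\ref{lem:normal}. Choose $n\geq m$ such that $f$ maps every cone of layer $n$ into a cone of layer $m$. In (i), take $n=m=0$.

For $|v|\geq n$, the set $(vX^\omega)^f$ is a block for $\widetilde L$ of the form $w\Xi$ with $|w|=m$. Then $\Xi$ is a block for $\tG$, so $(vX^\omega)^f$ is a cone $v'X^\omega$ by Lemma~\ref{lem:blocks}. The only partition of a cone into $p$ cones is the one given by its children. Hence $(v\xi)^f=v'\xi^{f_v}$ for some $f_v\in\Aut(X^*)$. Finally, $\stab_L(v)^f=\stab_{\widetilde L}(v')$ gives $G^{f_v}=\tG$.
\end{proof}

The following observation appears in \cite{Pet19,PT22}.

\begin{lemma}\label{lem:sections}
Let $f\in\Aut(X^*)$ satisfy $G^f=\tG$. Then $G^{f|_v}=\tG$ for all $v$, and the coset $f|_v\tG$ depends only on $|v|$.
\end{lemma}

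\begin{proof}
The first claim follows from $\stab_G(v)^f=\stab_{\tG}(v^f)$. The second follows from spherical transitivity and the identity
\begin{equation}\label{eq:cocycle}
g|_v\;f|_{v^g}=f|_v\;(g^f)|_{v^f}\qquad(g\in G).\qedhere
\end{equation}
\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{prop:key}
Let $f\in\Aut(X^*)$ satisfy $G^f=\tG$. Then some section of $f$ lies in $\cA$.
\end{proposition}

\begin{proof}
Call a ray \emph{singular} for $G$ if some element of $G$ fixes it and has a non-trivial section at each of its vertices. By Lemma~\ref{lem:contract} and the equality $\stab_G(w)|_w=G$, the singular rays are exactly the rays $w\overline j$ with $w\in X^*$ and $j\in J$. The map $f$ sends them bijectively to the singular rays for $\tG$.

Choose $m_0$ such that, for all $s\in S$, the sections of $s^f$ at layer $m_0$ lie in $\widetilde S$. If some $s^f$ has a non-trivial section at a vertex $u$ with $|u|>m_0$, then the parent of $u$ lies on one of the finitely many rays $w\overline k$ with $|w|=m_0$ and $k\in\widetilde J$. The preimages of these rays under $f$ are singular for $G$, so they lie in $\bigcup_{j\in J}X^m\overline j$ for some $m>m_0$. For $n\geq m+4$, put
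\[
\Omega_n=X^n\smallsetminus\bigcup_{j\in J}X^m\,j^{\,n-m-1}X .
\]
Then $(s^f)|_{v^f}=1$ for all $s\in S$ and $v\in\Omega_n$.

Join $v$ to $v^s$ by an edge whenever $s\in S$ and $s|_v=1$. This defines the \emph{tile graph} on $X^n$, cf.\ \cite{BDN17}. By \eqref{eq:cocycle}, the sections of $f$ at adjacent vertices of $\Omega_n$ are equal. We claim that the subgraph induced on $\Omega_n$ is connected.

For each $j\in J$, fix a letter $j'\neq j$ with $e(j'-j)\neq0$ for some $e\in\E_j$. For distinct $x,y\in X$, any $w\in X^*$ and any $r\geq0$, the groups $A$ and $B_j$ provide the edges
\[
xw\sim yw\qquad\text{and}\qquad j^rj'xw\sim j^rj'yw .
\]

\emph{Step 1: every set $X^rw$ is connected.} This is clear for $r\le1$. For $r\geq2$, the sets $X^{r-1}xw$, $x\in X$, are connected by induction, and they contain the mutually adjacent vertices $j^{r-2}j'xw$.

\emph{Step 2: for $j\in J$ and $l>m$, the set $(X^l\smallsetminus X^mj^{l-m})w$ is connected.} It is the union of the sets
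\[
\Theta_r=X^r(X\smallsetminus\{j\})j^{l-r-1}w,\qquad m\le r<l.
\]
Each $\Theta_r$ is connected, by Step 1 and the edges between the vertices $j^{r-1}j'xj^{l-r-1}w$, $x\neq j$. For $r\le l-2$, the vertex $j^rj'j^{l-r-1}w\in\Theta_r$ is adjacent to $j^rj'j'j^{l-r-2}w\in\Theta_{r+1}$.

\emph{Step 3: $\Omega_n$ is connected.} For $x,y\in X$, the set $\Omega_n\cap X^{n-2}xy$ is connected, by Step 1 if $x\notin J$ and by Step 2 if $x\in J$. Fix $j\in J$. The vertices $j^{n-3}j'xy$ and $j^{n-2}j'y$ belong to $\Omega_n$, because both $j$ and $j'$ occur among their letters in the positions $m+1,\dots,n-1$. The former vertices link the sets with the same $y$, and the latter link different values of $y$. This proves the claim.

Thus $f$ has the same section $f_n$ at all vertices of $\Omega_n$. Since $\Omega_nX\subseteq\Omega_{n+1}$, we have $f_n|_x=f_{n+1}$ for all $x\in X$. By Lemma~\ref{lem:sections}, the permutation of $X$ induced by $f_n$ normalises the group of translations, so it is affine. Hence $f_n\in\cA$.
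\end{proof}

\section{The normaliser in \texorpdfstring{$\cA$}{A}}\label{sec:affine}

Put $N=\Nor(G)\cap\cA$. For $\alpha\in\cA$ and $0\neq e\in\E_j$, the conjugates $s_n=b_{j,e}^{\alpha^{[n]}}$ are non-trivial elements of $\Stab(1)$. With $y_n=j^{\alpha_n}$, they satisfy
\begin{equation}\label{eq:sn}
s_n|_{y_n}=s_{n+1},\qquad s_n|_{y_n+x}=a^{\lambda_{n+1}e^{\lambda_n}(x)}\quad(x\neq0).
\end{equation}

\begin{lemma}\label{lem:affine}
If $\alpha\in\cA$ and $G^\alpha=\tG$, then the following hold.
\begin{itemize}
\item[(A1)] The linear map $\Lambda\colon e\mapsto\lambda_{n+1}e^{\lambda_n}$ on $\E$ does not depend on $n\geq 0$.
\item[(A2)] There is a bijection $\sigma\colon J\to\widetilde J$ such that, for $j\in J$, we have $\Lambda(\E_j)=\widetilde\E_{\sigma(j)}$ and $j^{\alpha_n}=\sigma(j)$ for all large $n$.
\end{itemize}
An element $\alpha\in\cA$ lies in $N$ if and only if it satisfies \textup{(A1)} and \textup{(A2)} with $\tG=G$, together with the following condition.
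\begin{itemize}
\item[(A3)] If $G$ is not regular, then $j^{\alpha_n}=\sigma(j)$ for all $j\in J$ and all $n\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $G^\alpha=\tG$. All $s_n$ lie in $\tG$. By Lemma~\ref{lem:contract} and \eqref{eq:sn}, there are $k\in\widetilde J$ and $e'\in\widetilde\E_k$ with $s_n=b_{k,e'}$ and $y_n=k$ for large $n$. By \eqref{eq:beta}, $\widetilde\beta(s_n)=e'$ for all $n$. Now \eqref{eq:L}, applied to $s_n$, reads $\lambda_{n+1}e^{\lambda_n}=e'$. This gives (A1), and also $\Lambda(\E_j)\le\widetilde\E_{\sigma(j)}$ with $\sigma(j)=k$. The same argument for $\alpha^{-1}$ completes (A2).

Now assume (A1) and (A2) with $\tG=G$. Put $k=\sigma(j)$ and $s=b_{k,\Lambda(e)}$. By \eqref{eq:sn}, $s_n=s$ for large $n$, and
\[
s_n=\bigl(y_n*(s_{n+1}s^{-1})\bigr)\,s^{(y_n)}\qquad\text{for all }n.
\]
So $s_n\in G$ if and only if $s_{n+1}\in Rs$.

If $G$ is regular, then $R=\ker\eps\cap\ker\beta$, and downward induction gives $s_n\in Rs$ for all $n$. Suppose that $G$ is not regular. If all $y_n$ equal $k$, then $s_0=s$. Otherwise let $n$ be maximal with $y_n\neq k$. Then $s_n=s^{a^{y_n-k}}$ lies in $G$, but not in $Rs$, because $Q$ is non-abelian. Hence $s_0\in G$ if and only if $n=0$.

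Thus $G^\alpha\le G$ is equivalent to (A3). As $\alpha$ has finite order, this inclusion is an equality.
\end{proof}

Call $G$ \emph{uniform} if all $\E_j$, $j\in X$, are equal, that is, if $\Gamma$ contains the translations. Otherwise $\Gamma$ embeds in $\F_p^\times$ and has a fixed point. Let $o\in X$ be such a fixed point, chosen in $J$ if $|J|=1$; for uniform $G$ take any $o$. In both cases the slope maps the stabiliser of $o$ in $\Gamma$ isomorphically onto $U$. Put
\begin{align*}
D&=\{\alpha\in N\mid\text{every $\alpha_n$ fixes }o\},\\
T&=\{\alpha\in N\mid\text{every $\alpha_n$ is a translation, and }\alpha_0=1\},
\end{align*}
and let $\tau\in\cA$ add $1$ to every letter except the first.

\begin{proposition}\label{prop:N}
We have $N=(A\times T)\rtimes D$, $D\cong U\times W$ and $G\cap\cA=A$. The elementary abelian group $T$ is normalised by $D$. A basis of $T$ consists of the elements $\kappa_n(a)$, $n\geq1$, if $G$ is regular, together with $\tau$ if $G$ is uniform.
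\end{proposition}

\begin{proof}
Put $\delta_n=\lambda_{n+1}/\lambda_n$. Condition (A1) says that $e(\delta_nx)=\delta_{n+1}e(x)$ for all $e\in\E$, $x\in X$ and $n\geq 0$. Equivalently, $\delta_0\in V$ and $\delta_n=\chi^n(\delta_0)$ for all $n$. Given this, (A2) says that, for large $n$, the maps $\alpha_n$ lie in $\Gamma$ and agree on $J$.

If $|J|=1$, then $V\le U$. So the slope sequence of $\alpha\in N$ is determined by $(\lambda_0,\delta_0)\in U\times V$. If $|J|>1$, then affine maps that agree on $J$ are equal. Hence $(\alpha_n)$ is eventually constant, and by (A3) it is constant from $n=1$ on if $G$ is not regular. So the slope sequence is determined by $(\lim\lambda_n,\delta_0)\in U\times W$.

Conversely, each pair in $U\times W$ defines a slope sequence in this way, and the unique element of $\cA$ that has these slopes and fixes $\overline o$ satisfies (A1)--(A3). Therefore $D\cong U\times W$, and $D$ is a complement to the group $A\times T$ of elements of $N$ with trivial slopes. It clearly normalises $T$.

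By Lemma~\ref{lem:affine}, a sequence of translations lies in $N$ exactly when it is eventually constant with value in $\Gamma$, and constant from $n=1$ on if $G$ is not regular. This gives the basis of $T$.

Finally, let $\alpha\in G\cap\cA$. By \eqref{eq:beta}, $\beta(\alpha^{[n]})=p\,\beta(\alpha^{[n+1]})=0$ for all $n$. Since $\kappa(\alpha^{[n+1]})\in H$, equation \eqref{eq:L} gives $\eps(\alpha^{[n+1]})=0$ for all $n$. So $\alpha\in A$.
\end{proof}

\section{The normaliser as a product}\label{sec:product}

For symmetric $G$, put $c=0*z$, $c_n=\kappa_n(c)$ and $C=\langle c_n\mid n\geq0\rangle$. The group $\langle G,c\rangle$ is the regularisation of \cite{Pet22}. For all other $G$, put $C=1$.

\begin{lemma}\label{lem:C}
Let $G$ be symmetric. Then $[G,C]\le K$, so $C\le\Nor(G)$. The group $CK/K$ is elementary abelian with basis $(c_nK)_{n\geq0}$, and $CK\cap G=K$. The group $N$ normalises $CK$, and $T$ centralises $CK/K$.
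\end{lemma}

\begin{proof}
By Proposition~\ref{prop:coord}, $K$ is the kernel of the homomorphism $Z$ on $(G')^X$, and $Z(c)=1$. This homomorphism is invariant under conjugation by $G$. So $[G,c]\le K$, $c^p\in K$ and $c\notin G$. If $[G,f]\le K$, then for $g\in G$ the commutator $[g,\kappa(f)]$ is a tuple with entries $[g|_x,f]$, so it lies in $K^X\le K$. Thus $[G,c_n]\le K$ for all $n$. By Lemma~\ref{lem:sections}, $\Nor(G)$ normalises $K$, and we get $[G,C]\le K$.

As $K^X\le K$, we have $c_n^p\in K$ and, for $m>n$,
\[
[c_n,c_m]=\kappa_n(0*[z,c_{m-n-1}])\in K.
\]
The sections of $c_0^{i_0}\cdots c_m^{i_m}$ at layer $m$ lie in $Gc^{i_m}$, so this product is not in $G$ unless $p\mid i_m$. This proves the second sentence.

For $\alpha\in N$, we have $c^\alpha=0^{\alpha_0}*z^{\alpha^{[1]}}\in(G')^X$. By \eqref{eq:zeta}, $Z(c^\alpha)=\Lambda\lambda_1$, where $\Lambda$ is viewed as a scalar. Hence $c_n^\alpha=\kappa_n(c^{\alpha^{[n]}})\in c_n^{\Lambda\lambda_{n+1}}K$, which gives the last sentence.
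\end{proof}

In all cases, $GCN$ is therefore a subgroup of $\Nor(G)$.

\begin{lemma}\label{lem:base}
We have $\Nor(G)\cap G^X\le GCN$.
\end{lemma}

\begin{proof}
Let $g=(g_x)_x\in G^X$ normalise $G$, and hence $H$.

Suppose that $G$ is constant. Then $\Pi^g$ is an $H$-invariant affine hyperplane. It contains the barycentre of an orbit of $\langle b^{(y)}\rangle$, which is $\mathbf 1_y$, for every $y$. Thus $\Pi^g=\Pi$, and $g\in H$.

In the other cases, multiply $g$ by an element of $H$ so that all $\beta(g_x)$ vanish. If $G$ is regular, we may further assume $g_x=a^{i_x}$, since $R^X\le H$. Then \eqref{eq:L}, applied to $[a,g]=(a^{i_x-i_{x-1}})_x$, shows that $g\in\langle\kappa(a)\rangle\le N$. If $G$ is symmetric, then \eqref{eq:zeta} gives $0=Z([b^{(y)},g])=\eps(g_y)$ for all $y$. Hence $gc^{-Z(g)}\in H$ by Proposition~\ref{prop:coord}.
\end{proof}

\begin{proposition}\label{prop:product}
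We have $\Nor(G)=GCN$ and $GC\cap N=A$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:key} and Lemma~\ref{lem:sections}, every element of $\Nor(G)$ has all its sections at some layer in $GN$. So it suffices to show that if $g\in\Nor(G)$ has its first layer sections in $GCN$, then $g\in GCN$.

By Lemma~\ref{lem:sections}, these sections lie in a single coset $c'\alpha'G$ with $c'\in C$ and $\alpha'\in N$. Replacing $g$ by $\kappa(c')^{-1}g$, we may assume $c'=1$. Let $\Lambda$ and $\sigma$ be the maps associated to $\alpha'$, and fix $i\in J$. Multiplying $\alpha'$ by a power of $a$, we may assume $i^{\alpha'_0}=\sigma(i)$. The permutation of $X$ induced by $g$ is affine. Define $\alpha\in\cA$ by letting $\alpha_0$ be this permutation and $\alpha^{[1]}=\alpha'$. Then $g=\alpha f$ with $f\in G^X$. By Lemma~\ref{lem:base}, it is enough to prove $\alpha\in N$.

For $e\in\E_j$, the tuple $b_{j,e}^\alpha=(b_{j,e}^g)^{f^{-1}}$ satisfies \eqref{eq:L}, because these equations are invariant under conjugation by $G^X$. Its section at $j^{\alpha_0}$ is $b_{j,e}^{\alpha'}$, on which $\beta$ takes the value $\Lambda(e)$. By \eqref{eq:sn}, it follows that $\lambda_1e^{\lambda_0}=\Lambda(e)$. So $\alpha$ satisfies (A1), and it inherits (A2) from $\alpha'$.

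It remains to check (A3) at $n=1$ for non-regular $G$. For $r\in R$, we have $0^g*r^{g|_0}=(0*r)^g\in G$. Hence $R^{g|_0}\le R$, and so $R^{\alpha'}\le R$. For $j\in J$, put $d_j=j^{\alpha_1}-\sigma(j)$; thus $d_i=0$. As $\alpha'$ satisfies (A3), it conjugates $b_j$ to $b_{\sigma(j),\Lambda(e)}^{a^{d_j}}$. Conjugating $b_i^{-1}b_j\in R$ by $\alpha'$, we find that $a^{d_j}$ commutes with $\bar b_{\Lambda(e)}$ in $Q$. Since $Q$ is non-abelian, $d_j=0$. This proves the first equality.

The second equality follows from Proposition~\ref{prop:N} if $C=1$. Let $G$ be symmetric and $\alpha\in GC\cap N$. All slopes of $\alpha$ are trivial, so $\alpha\in A\times T\le A\times\langle\tau\rangle$. Its deep sections lie in $G\cap\cA=A$, so $\alpha\in A$.
\end{proof}

The conjugation in the following proof adapts an argument of \cite{Sid87} and \cite[Proposition~4.1]{Pet22}.

\begin{proposition}\label{prop:nonsplit}
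If $G$ is symmetric, then $G$ has no complement in $GC$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:C}, $GC/K=G/K\times CK/K$. Let $\varphi_m\colon GC\to\F_p$ be the homomorphism that vanishes on $G$ and records the exponent of $c_m$. The group $GC$ is self-similar, and $\varphi_{m+1}(g)=\varphi_m(g|_x)$ for all $x\in X$, as one checks on generators.

The map $G\to\cH$ extends to a homomorphism on $GC$ that is trivial on $C$. Applying it to first layer sections gives a homomorphism $\pi\colon GC\to\cM\rtimes A$. Extend $Z$ to $\cM\rtimes A$ by $Z(a)=0$. Comparing values on generators gives $Z\circ\pi=\varphi_0$.

We claim that $\varphi_0$ vanishes on every elementary abelian $p$-subgroup $P\le GC$ with $P\not\le\Stab(1)$. Choose $f\in P$ with $\pi(f)=(f_x)_x\,a$. As $f^p=1$, we have $f_0f_1\cdots f_{p-1}=1$. So there is $h\in\cH^X$ with $h_{x+1}=h_xf_x$ for all $x$, that is, with $a^h=\pi(f)$. Write $h_x=(i_x,n_x,t_x)$. Since $(f_x)_x\in\cM$, the difference $i_x-\sum_yn_ye(x-y)$ does not depend on $x$. Multiplying all $h_x$ on the left by the same power of $(1,0,0)$, we may assume $h\in\cM$. Thus $\pi(P)$ is conjugate in $\cM\rtimes A$ to a subgroup of the centraliser of $a$. This centraliser is generated by $a$ and by constant tuples, and $Z$ vanishes on all of them. The claim follows.

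Suppose that $P$ is a complement to $G$ in $GC$. It is elementary abelian, and no $\varphi_m$ vanishes on it. Let $m$ be maximal with $P\le\Stab(m)$, and choose $v\in X^m$ with $P|_v\not\le\Stab(1)$. By the claim, $\varphi_m(P)=\varphi_0(P|_v)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:rigid}, \ref{prop:N} and~\ref{prop:product},
\[
\Aut(G)=\Nor(G)=(GC\rtimes T)\rtimes D,\qquad D\cong U\times W.
\]
If $G$ is regular, then $C=1$ and $T\cong\bigoplus_\omega\mathrm C_p$. If $G$ is symmetric, put $G^+=GCT$ and apply Lemma~\ref{lem:C} and Proposition~\ref{prop:nonsplit}; a complement to $G$ in $G^+$ would meet $GC$ in a complement.

If $G$ is constant, then $C=1$, $V=\F_p^\times$ and $\chi$ is trivial. By Lemma~\ref{lem:affine}, $N$ consists of the sequences $(\alpha_0,\gamma,\gamma,\dots)$ with $\alpha_0\in\Aff$ and $\gamma\in\Gamma$. Those in which $\alpha_0$ fixes $0$ form a complement to $G$ isomorphic to $\F_p^\times\times\Gamma$.
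\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Statement (i) is immediate. For (ii), the group $TD$ is a complement to $G$ if $G$ is not symmetric, and Proposition~\ref{prop:nonsplit} excludes a complement otherwise.

If $G\cong\tG$, then $G^\alpha=\tG$ for some $\alpha\in\cA$, by Propositions~\ref{prop:rigid} and~\ref{prop:key} and Lemma~\ref{lem:sections}. By (A2), $\gamma=\alpha_n$ is as required in (iii) for large $n$. Conversely, given $\gamma$, equation \eqref{eq:sn} shows that $(\gamma,\gamma,\dots)$ conjugates $G$ to $\tG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Proposition~\ref{prop:rigid}(ii) gives the last statement and embeds the abstract commensurator of $G$ in $\cV(\Nor(G))$. Conversely, an element of $\cV(\Nor(G))$ conjugates $\prod_iv_i*G$ onto $\prod_iw_i*G$, for two partitions of $X^\omega$ into cones $v_iX^\omega$ and $w_iX^\omega$. For large $n$, the group $\prod_{v\in X^n}v*K$ has finite index in both products and in $G$, by Lemma~\ref{lem:K}. So the element commensurates $G$, and the embedding is onto.

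Let $\Phi\le N$ be generated by $A$, by $D$ and, if $G$ is uniform, by $\tau$. This group is self-similar. It is finite, being a finitely generated subgroup of a Cartesian power of $\Aff$. The deep sections of $c_n$ and $\kappa_n(a)$ lie in $G$, so every element of $\Nor(G)$ has all its deep sections in $G\Phi$. Hence $\cV(\Nor(G))=\cV(G\Phi)$. The finitely generated group $G\Phi$ is contracting, since the deep sections of its elements lie in the finite set $S\Phi$. By a theorem of Nekrashevych \cite[Theorem~5.9]{Nek18}, $\cV(Y)$ is finitely presented for every contracting self-similar group $Y$.
\end{proof}

\section{Examples}

\begin{example}
Let $G=\langle a,b\rangle$ be the constant GGS-group, the multi-GGS-group excluded in \cite{Pet22}. Here $\Gamma\cong\F_p^\times$, so
\[
\Aut(G)\cong G\rtimes(\mathrm C_{p-1}\times\mathrm C_{p-1}).
\]
Every automorphism is the product of an inner automorphism and a unique map $a\mapsto a^\lambda$, $b\mapsto b^\mu$ with $\lambda,\mu\in\F_p^\times$. For the constant group with $J=\F_p$, we get $\Out(G)\cong\F_p^\times\times\Aff$.
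\end{example}

\begin{example}\label{ex:sym}
Let $p=5$, $J=\{0\}$ and $\E=\langle(1,2,2,1)\rangle$. Then $U=V=W=\{\pm1\}$ and $\chi$ is trivial, so
\[
\Out(G)\cong\bigl(\textstyle\bigoplus_\omega\mathrm C_5\bigr)\rtimes(\mathrm C_2\times\mathrm C_2),
\]
whereas \cite[Example~6.1]{Pet22} gives a group of order $10$. One additional automorphism is induced by negating the first letter of each word, which inverts $a$ and centralises $b$. Another is induced by $\kappa(c)$. Indeed, $\kappa(c)$ centralises $a$, and $[b,\kappa(c)]\in K^X\le G$; yet $\kappa(c)\notin\langle G,c\rangle$, since its sections are not in $G$. The elements $c_n$ with $n\geq1$ are lost in \cite[Lemma~3.1]{Pet22}, whose proof treats the product set $\langle\kappa_n(a)\mid n\geq0\rangle\cdot\langle G,c\rangle$ as a group.
\end{example}

\begin{example}
Let $p=3$ and $e=(1,-1)$, so that $V=\{\pm1\}$ and $\chi$ is the identity. For $J=\{0\}$ and $\E_0=\langle e\rangle$ we recover Sidki's result $\Aut(G)\cong(G\rtimes\bigoplus_\omega\mathrm C_3)\rtimes\mathrm C_2^2$. Pervova's extended Gupta--Sidki $3$-group has $J=\{0,1\}$ and $\E_0=\E_1=\langle e\rangle$. Now $\Gamma$ is generated by $x\mapsto1-x$ and $W$ is trivial, so
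\[
\Aut(G)\cong\bigl(G\rtimes\textstyle\bigoplus_\omega\mathrm C_3\bigr)\rtimes\mathrm C_2 .
\]
\end{example}

\begin{example}
All three cases in the definition of $W$ are needed. Let $p=19$, and let $\E$ be spanned by $e(x)=x^k$, so that $V=\F_{19}^\times$ and $\chi(v)=v^k$. If $|J|=1$, then $W\cong\mathrm C_{18}$. Let $J=\{0,1\}$, so that $U=\{\pm1\}$. For $k=3$ the group is regular and $W\cong\mathrm C_9$, although $\ker\chi\cong\mathrm C_3$. For $k=6$ it is symmetric and $W\cong\mathrm C_6$, although $\ker(\chi^2)=V$.
\end{example}

\end{document}
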